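\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\oP}{\overline P}
\newcommand{\oQ}{\overline Q}
\newcommand{\oS}{\overline S}
\newcommand{\oD}{\overline D}
\newcommand{\oE}{\overline E}
\newcommand{\hG}{\hat G}
\newcommand{\hH}{\hat H}
\newcommand{\In}{\operatorname{int}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Adapted involutive structures and their traces}
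\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an involutive structure of any rank on a space of geodesics or harmonic maps, adapted to one of Lempert's one point structures on the monoid of reparametrizations, is determined by its trace on the constant maps. We find the traces that occur for geodesics and for harmonic maps into analytic manifolds, and prove that for the structures built from several points uniqueness fails.
\end{abstract}

\section{Introduction}

Suppose the solutions of a differential equation can be reparametrized. How many geometric structures on the space of solutions are compatible with reparametrization? We study this question for involutive structures and for two equations, those of geodesics and of harmonic maps from a plane domain. In both cases the answer can be read off from the constant solutions.

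The subject starts with the complex structures that Guillemin--Stenzel and Lempert--Sz\H{o}ke placed on the (co)tangent bundle of a Riemannian manifold \cite{GS,LSz1}. Near the zero section such a structure is unique, and it exists precisely when the metric is real analytic \cite{LSz1,Sz1,L1}. Bielawski and Sz\H{o}ke carried the theory over to connections \cite{Bi,Sz3}. In \cite{LSz2} it was recast in terms of the action of affine maps on the manifold of geodesics. Involutive structures entered with Sz\H{o}ke's work on symmetric spaces \cite{Sz2}. They were applied to Riemannian submersions in \cite{L3}, and their global existence over Lie groups is the topic of recent work of Forman and Sz\H{o}ke, see \cite{F}.

The general framework is Lempert's \cite{L2}. An involutive structure on a manifold $N$ is a smooth subbundle $P\subset\bC TN$ whose sections are closed under bracket. A map of such manifolds is involutive if its differential sends one bundle into the other. If a Lie monoid $G$ with an involutive structure $S$ acts on $N$, then $P$ is {\sl adapted} when all orbit maps $g\mapsto xg$ are involutive on $\In G$. There are two principal examples. In each, $M$ is a smooth manifold of finite dimension $m$, the space $N$ consists of maps from the closure of a domain $D\subset\bR^n$ to $M$, and $M\subset N$ is the submanifold of constant maps.

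In the {\sl geodesic case} $M$ has a smooth linear connection, $D=(-r,r)$, the maps are geodesics, and $G$ consists of the increasing affine self maps of $D$. In the {\sl harmonic case} $M$ is Riemannian, $D\subset\bR^2=\bC$ is a smoothly bounded convex domain, and the maps are harmonic. Here we also fix a convex domain $E\subset D$, possibly $E=D$, and $G$ consists of the M\"obius transformations that map each of $D,E$ into itself. On the complexification $\bC^2$ of $\bR^2$ we use coordinates $z=t_1+it_2$, $w=t_1-it_2$, and set
\[
D^\bC=\{(z,w): z,\bar w\in D\},\qquad E^\bC=\{(z,w): z,\bar w\in E\}.
\]
In both cases the action of $G$ on $D$ complexifies, and a point $c\in\bC^n$ determines an involutive structure $S(c)$ on $G$, the preimage of $T^{10}\bC^n$ under $g\mapsto gc$. We call $c$ {\sl allowed} if
\[
c\notin\bR\ \text{ or }\ |c|\le r\quad\text{(geodesic case)},\qquad c\in E^\bC\quad\text{(harmonic case)}.
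\]

Of the three uniqueness theorems in \cite{L2}, two (Theorems 7.3 and 7.6) are abstract, and impose transversality conditions on the unknown $P$ along a piece of an orbit. The third, Theorem 7.5, says that in the geodesic case there is at most one adapted structure of rank $\le m$, if $c\notin\bR$ or $|c|<r$. Harmonic maps are left to a later paper, and we know of no published treatment of them.

Our first result covers both cases and assumes nothing about $P$. We call $P\cap\bC TM$ the {\sl trace} of $P$. Invariant neighborhoods are defined in Section 2; every open $G$ invariant neighborhood of $M$ is one.

\begin{thm}\label{A}
In the geodesic or harmonic case, let $c$ be allowed and let $N$ be an invariant neighborhood of $M$. If an involutive structure $P$ on $N$ is adapted to the action of $(G,S(c))$, then its trace is an involutive structure on $M$ of the same co-rank as $P$. Two adapted structures with the same trace agree on all of $N$.
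\end{thm}

So the co-rank is at most $m$, and at most one adapted structure has co-rank $m$. For geodesics this special case, of trace $(0)$, contains \cite[Theorem 7.5]{L2}. For harmonic maps it gives the uniqueness of the structures that \cite[Example 4.8]{L2} builds from one point.

Next we ask which traces occur. Call a smooth complex function $f$ on an open subset of $M$ {\sl geodesically analytic} if each point of its domain has a neighborhood and a constant $C$ such that
\begin{equation}\label{ga}
|(f\circ x)^{(j)}(0)|\le C^{j+1}j!\,|\dot x(0)|^j,\qquad j=0,1,\dots,
\end{equation}
for all geodesics $x$ with $x(0)$ in this neighborhood. The norm comes from any auxiliary metric. An involutive structure $Q$ on $M$ is geodesically analytic if locally $\oQ=\bigcap_j\Ker df_j$, with geodesically analytic $f_j$ whose differentials are independent.

\begin{thm}\label{B}
Let $c$ be allowed and let $Q$ be an involutive structure on $M$.

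{\rm(a)} If $c$ is real, then on any invariant neighborhood of $M$ there is an adapted structure with trace $Q$.

{\rm(b)} If $c$ is not real and on some invariant neighborhood there is an adapted structure with trace $Q$, then $Q$ is geodesically analytic.

{\rm(c)} The converse of {\rm(b)} holds in the geodesic case. It also holds in the harmonic case if the metric is real analytic.
\end{thm}

In particular, when the connection or metric is real analytic and $c$ is not real, the germs along $M$ of adapted structures correspond bijectively to the real analytic involutive structures on $M$. The condition in (b) can also be met on nonanalytic manifolds. For example, on the cone over any smooth Riemannian manifold the square of the radial coordinate is quadratic along geodesics.

Theorem \ref{A} is sharp in two respects. For geodesics it fails for every $c$ that is not allowed (Example \ref{ex}). For harmonic maps, the structures that \cite{L2} builds from two or more points are never unique, even among structures of the same co-rank and with the same jets of a given order along $M$ (Theorem \ref{many}).

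Section 2 fixes the setting and Section 3 deals with existence. After a lemma in Section 4, we derive Theorem \ref{A} in Section 5 from an abstract uniqueness theorem, whose hypotheses concern only the action and $S$. Like \cite[Theorem 7.3]{L2}, it rests on an idea from \cite[Theorem 4.2]{LSz1}, that of continuing analytically the linear relations among Jacobi fields. Section 6 proves Theorem \ref{B}(b), and Section 7 contains the counterexamples.

Two limitations should be noted. The abstract theorem takes $M$ finite dimensional and pointwise fixed, so it does not formally contain \cite[Theorem 7.3]{L2}. For harmonic maps into nonanalytic targets and nonreal $c$, we obtain a necessary and sufficient condition for existence only in the top co-rank $m$ (Corollary \ref{reg}).

\section{Contracting actions}

Manifolds are smooth, and may be Banach manifolds unless said otherwise. Analytic means real analytic. Ranks of bundles may vary between components. We write $P'=\bC TN/\oP$. A smooth complex function is involutive if and only if $\oP$ annihilates it. The preimage of an involutive structure under a smooth map is involutive whenever it is a subbundle \cite[Lemma 3.1]{L2}.

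A Lie monoid $G$ is a subset of a finite dimensional manifold, equal to the closure of its interior, with a smooth associative multiplication and a unit $e$. (In \cite{L2} multiplication is also required to be open; we will not need this.) An involutive structure on $G$ is a continuous subbundle $S\subset\bC TG$, smooth and involutive over $\In G$. Actions are on the right, continuous, smooth on $N\times\In G$ and smooth in the variable in $N$. We write $xg=A_gx=\Omega_xg$.

\begin{defn}\label{contr}
A contraction of the action on a finite dimensional submanifold $M\subset N$ consists of a topological space $\hG$ that contains $G$ as a proper subspace, and of $C^1$ maps $A_g:N\to N$, $g\in\hG\setminus G$, such that

{\rm(i)} $TN\times\hG\ni(\zeta,g)\mapsto A_{g*}\zeta\in TN$ is continuous;

{\rm(ii)} $A_g$ fixes $M$ pointwise for every $g\in\hG$;

{\rm(iii)} $A_g$ is a submersion $N\to M$ for $g\in\hG\setminus G$.
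\end{defn}

This is a variant of the degenerations of \cite[Definition 7.1]{L2}. There $A_{g*}$ must be norm continuous in $g$. That is not available for harmonic maps, since $A_{g*}$ is compact for $g\in\In G$ while $A_{e*}$ is the identity.

We now specify the two examples. In the geodesic case let $N^0$ be the manifold of geodesics $x:\oD\to M$, identified by $x\mapsto\dot x(0)$ with an open subset of $TM$, and put $E=D$.

In the harmonic case we recall the following from \cite[Examples 4.6, 4.8]{L2}. Fix a noninteger $p>2$, and let $\cC^p$ be the closure of $C^\infty$ in the H\"older class $C^p$. A harmonic $x\in\cC^p(\oD,M)$ is persistent if its Jacobi operator $\cL$ maps the $\cC^p$ sections of $x^*TM$ that vanish on $\partial D$ isomorphically onto the $\cC^{p-2}$ sections. Persistent maps form an open subset $N^0$ of the set of harmonic maps, and $N^0\supset M$. It is a submanifold of $\cC^p(\oD,M)$ with $T_xN^0=\Ker\cL$, and restriction to $\partial D$ is a local diffeomorphism on it. Since $g\in\In G$ maps $\oD$ into $D$, interior regularity makes $x\circ g$ depend smoothly on $(x,g)\in N^0\times\In G$.

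In both cases let $H\subset G$ consist of the homotheties $t\mapsto a+bt$, $a\in\bR^n$, $b>0$, that belong to $G$. For geodesics $H=G$. The closure $\hH$ of $H$ in the space of pairs $(a,b)$ is compact, and $\hH\setminus H$ consists of the constant maps with value in $\oE$. A homothety is in $\In H$ exactly when it maps $\oD$ into $D$ and $\oE$ into $E$, and then it is in $\In G$ as well. We also write $S(c)$ for the preimage of $T^{10}\bC^n$ under $H\ni h\mapsto hc=a+bc$. Its conjugate is spanned by
\begin{equation}\label{gen}
\partial_b-\sum\nolimits_jc_j\partial_{a_j}.
\end{equation}

An {\sl invariant neighborhood} is an open $H$ invariant set $N$ with $M\subset N\subset N^0$. We say that $P$ on such an $N$ is adapted to $(G,S(c))$ if for each $x\in N$ the map $g\mapsto x\circ g$ is involutive on $\{g\in\In G:x\circ g\in N\}$. For $G$ invariant $N$ this is the definition of the Introduction. In any case it implies that $P$ is adapted to $(H,S(c))$.

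\begin{lem}\label{small}
Each neighborhood of $M$ in $N^0$ contains an invariant one. On an invariant neighborhood, composition with $h\in\hH$ defines a contraction on $M$ of the action of $H$.
\end{lem}

\begin{proof}
The map $(x,h)\mapsto x\circ h$, $h\in\hH$, is continuous, and so is its differential in $x$. For geodesics this is clear. For harmonic maps embed $M$ in some $\bR^K$. Then $A_h$ and $A_{h*}$ are restrictions of linear operators on $\cC^p(\oD,\bR^K)$. These are uniformly bounded, and depend continuously on $h$ when applied to a smooth map, hence when applied to any element of $\cC^p$. This gives (i), and (ii) is obvious. If $N_1\subset N^0$ is an open neighborhood of $M$, then $\{x: x\circ h\in N_1\text{ for all }h\in\hH\}$ is invariant, and it is open because $\hH$ is compact.

Condition (iii) says that the Jacobi fields $J\in T_xN^0$ take all possible values at any $a\in\oE$. This is clear for geodesics, and for harmonic maps if $a\in\partial D$. For $a\in D$ we use the duality argument of Lax and Malgrange. In a frame of $x^*TM$ we have $\cL=\Delta+B_1\partial_1+B_2\partial_2+B_0$, with $B_1,B_2$ of class $C^1$ and $B_0$ continuous. Extend the coefficients to the plane. The operator $\cL:W^{2,2}\cap W_0^{1,2}(D)\to L^2(D)$ is Fredholm of index $0$, and has dense range by persistence. So it is invertible.

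Suppose $\eta\in\bR^m$ is orthogonal to all $J(a)$. As $W^{2,2}\subset C^0$, there is a $\phi\in L^2(D)$ with
\[
\int_D\langle\phi,\cL\xi\rangle=\langle\eta,\xi(a)\rangle
\]
for all $\xi\in W^{2,2}\cap W^{1,2}_0$. The identity also holds for Jacobi fields $\xi$, hence for all $\xi\in C^\infty(\oD)$. Thus $\phi$, extended by $0$, solves $\cL^*\phi=\eta\delta_a$ in the plane. Away from $a$ it is locally in $W^{2,2}$ and satisfies $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$. A solution of this inequality on a connected open set that vanishes on a nonempty open subset vanishes identically \cite{A}. Therefore $\phi=0$ and $\eta=0$.
\end{proof}

\section{Existence}

In this section we prove parts (a) and (c) of Theorem \ref{B}. The structures will be pulled back by evaluation at $c$, as in \cite{HK} and \cite[Theorem 3.4]{L2}. By Lemma \ref{small}, in (c) it suffices to construct them on some neighborhood of $M$.

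\begin{proof}[Proof of Theorem \ref{B}(a)]
By Lemma \ref{small}, $\psi(x)=x(c)$ is a submersion $N\to M$, and it is the identity on $M$. Hence $P=\psi_*^{-1}Q$ is an involutive structure with trace $Q$. Since $gc$ is real, $S(c)$ is the kernel of the differential of $g\mapsto gc$. As $\psi(x\circ g)=x(gc)$, we get $\psi_*\Omega_{x*}S(c)=0$, and $P$ is adapted.
\end{proof}

Call a function $F(y,v)$, smooth near $0\in\bR^d\times\bR^m$, {\sl fiberwise analytic} if its germ extends to a smooth function near $0\in\bR^d\times\bC^m$ that is holomorphic in $v$. The first half of the proof of the next lemma is classical, cf.\ \cite{BS}.

\begin{lem}\label{fib}
Let $F$ be smooth near $0\in\bR^d\times\bR^m$. Suppose there are $\delta,C>0$ such that for real $y,v$ with $|y|,|v|\le\delta$, the function $(-1,1)\ni t\mapsto F(y,tv)$ extends holomorphically to the unit disc, with modulus $\le C$. Then $F$ is fiberwise analytic.
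\end{lem}

\begin{proof}
Let $F_j(y,v)$ be the term of degree $j$ in the Taylor series of $F(y,\cdot)$ at $0$. By Cauchy's estimate $|F_j|\le C$ for real $|v|\le\delta$. For complex $v$, the number $2^{-j}F_j(y,v)$ is the $j$th Fourier coefficient of $\theta\mapsto F_j(y,\re e^{i\theta}v)$. Hence $|F_j(y,v)|\le C(2|v|/\delta)^j$. So $\sum F_j$ extends $F$ to complex $|v|<\delta/2$. The extension is continuous, holomorphic in $v$, and bounded for $|v|\le\delta/4$.

Take a cutoff function $\chi(y)$, equal to $1$ near $0$ and supported in $|y|<\delta$. Let $\hat F(\eta,v)$ be the Fourier transform of $\chi F$ in $y$. It is holomorphic in $v$ and bounded for $|v|\le\delta/4$. For real $v$ it is $O(|\eta|^{-\nu})$ uniformly, for every $\nu$. If $v=v'+iv''$ is small and $v''\ne0$, apply the two constants theorem to $\lambda\mapsto\hat F(\eta,v'+\lambda v''/|v''|)$ on the half disc $|\lambda|<\delta/8$, $\im\lambda>0$. It gives $\hat F=O(|\eta|^{-\nu/2})$ uniformly for $v$ in a neighborhood of $0$ that does not depend on $\nu$. Thus $\chi F$ is smooth there.
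\end{proof}

Use a chart on $M$ and the induced coordinates $(y,v)$ on $TM$. Applied at all points of a short geodesic, \eqref{ga} implies the hypothesis of the lemma for $F(y,v)=f(\exp_yv)$. Together with Cauchy's estimates this shows that {\sl $f$ is geodesically analytic if and only if $f\circ\exp$ is fiberwise analytic about each point of its domain}. If the connection is analytic, so is $\exp$, and geodesically analytic functions are just analytic functions. By the holomorphic Frobenius theorem the same is then true of involutive structures.

\begin{proof}[Proof of Theorem \ref{B}(c), geodesic case]
Cover $M$ by charts $V$ on which $\oQ=\Ker df$, $f=(f_1,\dots,f_k)$ with independent $df_j$, and for which $f\circ\exp$ has a smooth extension $F$ to $V\times\{v\in\bC^m:|v|<\delta\}$, holomorphic in $v$. Let $N_V\subset N^0$ be given by $x(0)\in V$, $(1+|c|)|\dot x(0)|<\delta$. Put
\[
\psi_\lambda(x)=F(x(0),\lambda\dot x(0)),\qquad x\in N_V,\quad\lambda\in\bC,\ |\lambda|<1+|c|.
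\]
As a function of $\lambda$ this is the analytic continuation of $f\circ x$. On constant geodesics $\psi_\lambda=f$. So, choosing $V$ and $\delta$ small, we can assume that $d\psi_c:\bC T_xN_V\to\bC^k$ is onto for all $x\in N_V$. Then $\oP=\Ker d\psi_c$ defines an involutive structure on $N_V$, with trace $Q$.

Let $\psi'_\lambda$ come from a second chart $V'$, and let $x\in N_V\cap N_{V'}$. For small real $\lambda$, both $d\psi_\lambda$ and $d\psi'_\lambda$ have kernel $\{J\in\bC T_xN^0:J(\lambda)\in\oQ\}$. Hence $(d\psi_\lambda,d\psi'_\lambda)$ has rank $\le k$ at $x$. By analytic continuation this persists at $\lambda=c$, so $\Ker d\psi_c=\Ker d\psi_c'$. The local structures therefore patch together.

Finally, let $x_0=x\circ h_0\in N_V$. For $h$ near $h_0$, uniqueness of analytic continuation gives $\psi_c(x\circ h)=\psi_{\lambda}(x_0)$ with $\lambda=h_0^{-1}hc$. This is a holomorphic function of $hc$, so $P$ is adapted.
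\end{proof}

For harmonic maps we need a holomorphic extension to all of $D^\bC$, whereas \cite[Theorem 4.7]{L2} provides one to some neighborhood of $D$. We obtain it by Lewy's method of complex characteristics \cite{Le}.

\begin{prop}\label{ext}
Suppose the metric of $M$ is analytic, and $M^\bC$ is a complexification. All $x$ in some neighborhood of $M$ in $N^0$ extend to holomorphic maps $\tilde x:D^\bC\to M^\bC$. For $c\in D^\bC$ the map $\psi_c(x)=\tilde x(c)$ is smooth. In an analytic chart, its differential at a constant map sends a harmonic function $J_1(z)+J_2(\bar z)$, with $J_1,J_2$ holomorphic, to the value of $J_1(z)+J_2(w)$ at $c$.
\end{prop}

\begin{proof}
Extensions are unique, so we can work near one constant map, the center of an analytic chart. There the equation is $x_{z\bar z}+\Gamma_x(x_z,x_{\bar z})=0$, with $\Gamma$ holomorphic near $0\in\bC^m$.

Let $\cA^s$ be the Banach algebra of holomorphic functions on the convex domain $D^\bC$ that are of class $C^s$ on its closure. Define $\cE:C^p(\partial D)\to\cA^p$ by solving the Dirichlet problem for $\Delta$, writing the solution as $J_1(z)+J_2(\bar z)$, and replacing $\bar z$ by $w$. By Schauder's estimates $\cE$ is bounded. Fix $(z_0,w_0)\in D^\bC$ and let $If=\int_{z_0}^z\int_{w_0}^wf$. This is a bounded operator $\cA^{p-1}\to\cA^p$, because the two first derivatives of $If$ are single integrals of $f$ along segments. Put $Tf=If-\cE(If|\partial D)$. Then $(Tf)_{zw}=f$ and $Tf|\partial D=0$.

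The map $X\mapsto X+T\Gamma_X(X_z,X_w)$ is holomorphic near $0\in(\cA^p)^m$, and its differential at $0$ is the identity. So for small $x\in N^0$ the equation
\[
X+T\Gamma_X(X_z,X_w)=\cE(x|\partial D)
\]
has a small solution $X$, which depends smoothly on $x$ and has the stated linearization. Its restriction $x_1:\oD\to\bC^m$ solves the same equation as $x$, with the same boundary values. Schauder's estimates give
\[
\|x_1-x\|_{C^p}\le C\big(\|x_1\|_{C^p}+\|x\|_{C^p}\big)\|x_1-x\|_{C^p}.
\]
Hence $x_1=x$ if $x$ is small, and we take $\tilde x=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(c), harmonic case]
Now $Q$ is analytic. After shrinking $M^\bC$, the bundle $\oQ$ extends to a holomorphic foliation of $M^\bC$, given locally by holomorphic submersions $f$ to $\bC^k$. Put $\oP=\Ker d(f\circ\psi_c)$. This does not depend on the choice of $f$. Since $\psi_c$ is the identity on $M$, near $M$ we obtain an involutive structure of co-rank $k$ and trace $Q$. It is adapted because $f\psi_c(x\circ g)=f\tilde x(gc)$ is holomorphic in $gc$.
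\end{proof}

\section{Variation of involutive maps}

The following is the finite co-rank case of \cite[Theorem 6.2]{L2}, written in a frame. We include a direct proof.

Let $P$ be an involutive structure of finite co-rank $k$ on $N$, let $B$ be a manifold, and let $(W,R)$ be a finite dimensional involutive manifold. Suppose $F:B\times W\to N$ is smooth and each $F(x,\cdot)$ is involutive. Fix $x\in B$. With $\zeta\in\bC T_xB$ we associate the section
\[
s_\zeta(w)=F_*(\zeta,0_w)\bmod\oP
\]
of the bundle $F(x,\cdot)^*P'\to W$.

\begin{lem}\label{var}
Let $L$ be a section of $\overline R$. Locally on $W$ there are a trivialization of this bundle and a smooth matrix function $\Theta$ such that $Ls_\zeta=\Theta s_\zeta$ for all $\zeta$. Consequently, where $s_{\xi_1},\dots,s_{\xi_k}$ form a frame, the coefficients $\Phi_j$ in $s_\zeta=\sum\Phi_js_{\xi_j}$ are involutive functions.
\end{lem}

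\begin{proof}
Locally $\oP=\Ker\alpha$, where $\alpha$ is a $\bC^k$ valued $1$--form that trivializes $P'$. By involutivity $d\alpha$ vanishes on $\oP\times\oP$. So for $\eta\in\oP$ we have $d\alpha(\eta,\cdot)=\theta(\eta)\alpha(\cdot)$, with a matrix $\theta(\eta)$ that depends smoothly on $\eta$.

We may take $\zeta$ real, the velocity at $\tau=0$ of a curve $x_\tau$ in $B$. Let $\beta$ be the pullback of $\alpha$ by $(\tau,w)\mapsto F(x_\tau,w)$. Then $\beta(L)=0$ and $[L,\partial_\tau]=0$. Hence at $\tau=0$
\[
Ls_\zeta=L\beta(\partial_\tau)=d\beta(L,\partial_\tau)=\theta(F_*L)s_\zeta.
\]
This is the first claim. Applying $L-\Theta$ to $s_\zeta=\sum\Phi_js_{\xi_j}$ gives $\sum(L\Phi_j)s_{\xi_j}=0$, which is the second.
\end{proof}

\section{Uniqueness}

Consider an action of $(G,S)$ with a contraction. Following \cite[Definition 7.2]{L2}, an open $U\subset\hG$ is a {\sl set of uniqueness} if $0$ is the only continuous function on $U$ that is smooth and involutive on $U\cap\In G$ and vanishes on $U\setminus G$. We add a second notion.

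\begin{defn}
Let $\Delta$ be a convex, relatively open subset of $\{\lambda\in\bC:\im\lambda\ge0\}$ that meets $\bR$, and let $\Delta^+=\Delta\setminus\bR$. An attached disc is a continuous map $\gamma:\Delta\to\hG$ that sends $\Delta\cap\bR$ into $\hG\setminus G$ and restricts to a smooth involutive map $(\Delta^+,T^{10})\to(\In G,S)$. We call $S$ anchored if $e$ is in the closure of the union of all such $\gamma(\Delta^+)$.
\end{defn}

Discs that depend only on $\im\lambda$ are permitted, so real structures $S$ can be anchored too.

\begin{thm}\label{abs}
Suppose the action of $G$ on $N$ has a contraction on $M$, and $P,P_1$ are involutive structures adapted to the action of $(G,S)$.

{\rm(a)} If $S$ is anchored, or if $e$ lies in a set of uniqueness, then $P+\bC TM=\bC TN$ along $M$. The trace of $P$ is an involutive structure on $M$, and its co-rank at each point is that of $P$.

{\rm(b)} If $e$ lies in a relatively compact set of uniqueness and $P,P_1$ have the same trace, then $P=P_1$ near $M$.

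{\rm(c)} If $S$ is anchored and $P,P_1$ have the same trace, then $P=P_1$ on $N$.
\end{thm}

\begin{proof}
Let $\gamma:W\to\hG$ be either an attached disc or the inclusion of a set of uniqueness, and put $W^+=\gamma^{-1}(\In G)$, $W^0=\gamma^{-1}(\hG\setminus G)$. In both situations
\begin{equation}\label{uc}
\text{a continuous function on $W$, involutive on $W^+$ and $0$ on $W^0$, is $0$.}
\end{equation}
For discs this follows from the reflection principle.

(a) Let $u\in M$ and $\zeta\in T_uN$. Choose a chart centered at $u$, and put $x_\tau=\tau\zeta$. If $g\in\In G$ and $\sigma\in\oS_g$, then $\Omega_{x_\tau*}\sigma\in\oP$. This vector vanishes at $\tau=0$, since $u$ is fixed. Divide it by $\tau$ and let $\tau\to0$. As $\oP$ is closed, we find that the $\sigma$--derivative of $g\mapsto A_{g*}\zeta\in T_uN$ lies in $\oP_u$.

Now let $\ell$ be a continuous linear form on $\bC T_uN$ that annihilates $\oP_u+\bC T_uM$. The function $g\mapsto\ell(A_{g*}\zeta)$ is continuous on $\hG$, involutive on $\In G$, and $0$ on $\hG\setminus G$. By \eqref{uc} it vanishes on every attached disc and every set of uniqueness, hence at $e$. So $\ell=0$. The subspace $\oP_u+\bC T_uM$ is closed because $\dim M<\infty$, and by the Hahn--Banach theorem it is all of $\bC T_uN$. Thus $\bC TM\to(\bC TN/P)|M$ is onto. Its kernel, the trace, is therefore a subbundle of the same co-rank as $P$, and it is involutive.

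For (b) and (c) let $Q$ be the common trace. Given $x\in N$, $\zeta\in\bC T_xN$ and $w\in W$, let $s_\zeta(w)$ and $s^1_\zeta(w)$ be the classes of $A_{\gamma(w)*}\zeta$ modulo $\oP$ and $\oP_1$. We first make an observation. Suppose $\xi_1,\dots,\xi_k\in\bC T_xN$ are such that the $s_{\xi_j}$ form a basis of $P'$, and the $s^1_{\xi_j}$ a basis of $P_1'$, at every $w\in W$. Write
\[
s_\zeta=\sum\Phi_js_{\xi_j},\qquad s^1_\zeta=\sum\Phi^1_js^1_{\xi_j}.
\]
Then
\begin{equation}\label{same}
\Phi_j=\Phi^1_j\quad\text{on }W.
\end{equation}
Indeed, the coefficients are continuous on $W$, and involutive on $W^+$ by Lemma \ref{var}. At $w\in W^0$ the vector $A_{\gamma(w)*}\big(\zeta-\sum\Phi_j(w)\xi_j\big)$ lies in $\oP\cap\bC TM=\oQ\subset\oP_1$. So \eqref{same} holds on $W^0$, and by \eqref{uc} on $W$.

(b) Let $W=U\ni e$ be the set of uniqueness and let $u\in M$. Choose a basis $\xi_1,\dots,\xi_k$ of $\bC T_uM$ modulo $\oQ_u$, and extend it to continuous vector fields on $N$ near $u$. By (a) it is a basis modulo $\oP_u$ and modulo $\oP_{1u}$. At $u$ we have $A_{g*}\xi_j=\xi_j$ for all $g$. By compactness of $\overline U$, the observation applies at every $x$ near $u$. Since $\zeta\in\oP_x$ means that all $\Phi_j(e)=0$, and likewise for $P_1$, \eqref{same} gives $P_x=P_{1x}$.

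(c) Fix $x\in N$, an attached disc $\gamma:\Delta\to\hG$, and $\lambda_0\in\Delta\cap\bR$. Let $u=A_{\gamma(\lambda_0)}x\in M$, and let $k$ be the co-rank of $Q$ at $u$. By (a), $k$ is also the co-rank of $P$ and $P_1$ on the connected set $\{A_{\gamma(\lambda)}x:\lambda\in\Delta\}$. As $A_{\gamma(\lambda_0)}$ is a submersion, there are $\xi_1,\dots,\xi_k\in\bC T_xN$ whose images form a basis of $\bC T_uM$ modulo $\oQ_u$. The observation then applies to the restriction of $\gamma$ to a small half disc about $\lambda_0$. On this half disc all the sections $\sigma_\zeta=s_\zeta\oplus s^1_\zeta$ lie in the span of the $k$ sections $\sigma_{\xi_j}$. Hence for any $\zeta_0,\dots,\zeta_k\in\bC T_xN$
\[
\omega=\sigma_{\zeta_0}\wedge\dots\wedge\sigma_{\zeta_k}
\]
vanishes there.

By Lemma \ref{var}, locally on $\Delta^+$ the section $\omega$ satisfies an equation $\partial\omega/\partial\bar\lambda=\Theta'\omega$ with a smooth matrix $\Theta'$. In one complex variable such an equation locally has an invertible matrix solution $Y$ \cite{KM}, and $Y^{-1}\omega$ is holomorphic. So $\omega$ obeys the identity theorem, and vanishes on all of $\Delta^+$. In other words, for $g\in\gamma(\Delta^+)$ the map
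\[
\bC T_xN\xrightarrow{\ A_{g*}\ }\bC T_{xg}N\longrightarrow P'_{xg}\oplus P'_{1,xg}
\]
has rank at most $k$, the common co-rank of $P$ and $P_1$ at $xg$.

Now let $g\to e$ through points of attached discs. Co-ranks are locally constant, and a bound on the rank passes to the limit. So $\oP_x$ and $\oP_{1x}$ have the same finite codimension, and their intersection has no larger codimension. They are therefore equal.
\end{proof}

At a point $u$, the proof of (a) used only that $u$ is fixed, that $A_gN\subset M$ for $g\notin G$, and that $g\mapsto A_{g*}\zeta$ is continuous. So it applies to the degenerations of \cite{L2} as well, if they fix a finite dimensional $M$. Theorem 7.6 of \cite{L2} is meant for co-rank greater than $\dim M$, but it assumes a set of uniqueness containing $e$. For such degenerations and connected $N$ we see that this co-rank cannot occur.

\begin{proof}[Proof of Theorem \ref{A}]
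By Lemma \ref{small} and Theorem \ref{abs} it suffices to show that $S(c)$ on $H$ is anchored. Note that a smooth $\gamma:\Delta^+\to\In H$ is involutive if $\gamma(\lambda)c$ is holomorphic in $\lambda$.

First let $c=c'+ic''$ with $c',c''\in\bR^n$, $c''\neq0$. The interval $I=\{\sigma\in\bR:c'+\sigma c''\in E\}$ is not empty. This is clear if $n=1$. If $n=2$ and $c=(z,w)$, then $c'=(z+\bar w)/2\in E$ by convexity. Let
\[
\Delta=\{(1-\tau)\sigma+i\tau:\sigma\in I,\ 0\le\tau<1\},
\]
and let $\gamma\big((1-\tau)\sigma+i\tau\big)$ be the map $t\mapsto(1-\tau)(c'+\sigma c'')+\tau t$. For $\tau=0$ it is constant. For $0<\tau<1$ it maps $\oD$ into $D$ and $\oE$ into $E$, so it is in $\In H$. Further, $\gamma(\lambda)c=c'+\lambda c''$, and $\gamma(\lambda)\to e$ as $\lambda\to i$.

Second, let $c$ be real, so that $c\in\oE$. Fix $a_0\in E$. For $0<\varepsilon<1$ and $0\le\tau<1-\varepsilon$ let $\gamma(\sigma+i\tau)$ be the map
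\[
t\mapsto\varepsilon a_0+(1-\varepsilon-\tau)c+\tau t.
\]
Again by convexity this is in $\In H$ when $\tau>0$. Since $\gamma(\lambda)c$ is constant, $\gamma$ is an attached disc. Its points tend to $e$ as $\varepsilon\to0$ and $\tau\to1$.
\end{proof}

\section{Regularity}

Here we prove Theorem \ref{B}(b). For a geodesic $x$ and $c\in\bC$, let $Z(x)$ be the complex Jacobi field $(t-c)\dot x(t)$. When $h:t\mapsto a+bt$ and $b\ne0$,
\begin{equation}\label{Z}
\Omega_{x*}(\partial_b-c\partial_a)=(t-c)\dot x(a+bt)=Z(x\circ h)/b.
\end{equation}
By \eqref{gen}, in the geodesic case $P$ is therefore adapted if and only if $Z$ is a section of $\oP$.

\begin{prop}\label{nec}
Let $c\in\bC\setminus\bR$, and let $P$ be an involutive structure on a neighborhood $N$ of $M$ in the manifold of geodesics. If $Z$ is a section of $\oP$ and $P+\bC TM=\bC TN$ along $M$, then the trace $Q$ of $P$ is geodesically analytic.
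\end{prop}

We will use the following consequence of the Baouendi--Treves approximation theorem \cite{BT}. Let $L$ be a smooth, nowhere zero complex vector field near $0\in\bR^{d+1}$, and $\Sigma\ni0$ a hypersurface. Suppose $L$ annihilates $d$ smooth functions whose restrictions to $\Sigma$ have independent differentials. Then a smooth solution of $L\phi=0$ that vanishes on $\Sigma$ vanishes near $0$.

\begin{proof}
Fix $u\in M$ and let $k$ be the co-rank of $Q$ at $u$. Take coordinates $y$ centered at $u$, numbered so that $\partial_{y_1},\dots,\partial_{y_k}$ is a basis modulo $\oQ_u$. A geodesic $x$ has coordinates $(y,v)=(x(0),\dot x(0))$.

Write $\lambda\in\bC$ as $a+bc$ with $a,b$ real, and let $F(x,\lambda)$ be the geodesic $t\mapsto x(a+bt)$. For $x$ near $u$, prolonged beyond $[-r,r]$, and for $|\lambda|<2$, this defines a smooth map into $N$. The vector $\partial/\partial\bar\lambda$ is a multiple of $\partial_b-c\partial_a$. So by \eqref{Z}, and by continuity where $b=0$, each $F(x,\cdot)$ is involutive. Since $F(\cdot,\lambda)$ is the identity on $M$, the sections $s_{\partial_{y_1}},\dots,s_{\partial_{y_k}}$ of Lemma \ref{var} form a frame for $x$ near $u$ and $|\lambda|\le1$. In this frame the coefficients of all $s_{\partial_{y_i}}$ and $s_{\partial_{v_i}}$ are uniformly bounded, and they are holomorphic in $\lambda$ by that lemma.

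For vectors tangent to $TM$ write $X\equiv X'$ if $\exp_*(X-X')\in\oQ$. Near $(0,0)$ there are unique smooth functions $\alpha_{ij},\beta_{ij}$ with
\[
\partial_{y_i}\equiv\sum_{j\le k}\alpha_{ij}\partial_{y_j},\qquad
\partial_{v_i}\equiv\sum_{j\le k}\beta_{ij}\partial_{y_j},\qquad 1\le i\le m.
\]
For real $\lambda$ we have $F(x,\lambda)=\exp_y\lambda v\in M$. So there the coefficients of the previous paragraph are $\alpha_{ij}(y,\lambda v)$ and $\lambda\beta_{ij}(y,\lambda v)$. By Schwarz's lemma and Lemma \ref{fib}, $\alpha_{ij}$ and $\beta_{ij}$ are fiberwise analytic.

The matrix $(\beta_{ij})_{i,j\le k}$ is the identity when $v=0$. Inverting it, we find fiberwise analytic $b_{ij},b'_{ij}$ such that
\[
L_i=\partial_{y_i}-\sum_{j\le k}b_{ij}\partial_{v_j}\equiv0\quad(i\le m),\qquad
L'_i=\partial_{v_i}-\sum_{j\le k}b'_{ij}\partial_{v_j}\equiv0\quad(k<i\le m).
\]
At $y=0$ the $L_i'$ span the pullback of $\oQ$ by the local diffeomorphism $\exp_u$. This pullback is thus analytic. By the holomorphic Frobenius theorem, near $u$ we have $\oQ=\bigcap\Ker df_j$ with independent $df_1,\dots,df_k$ and with each $f_j\circ\exp_u$ analytic.

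It remains to show that $\Psi=f_j\circ\exp$ is fiberwise analytic. We know that $L_i\Psi=0$. Let $\Psi_i$ be the restriction of $\Psi$ to $\{y_{i+1}=\dots=y_m=0\}$. Then $\Psi_0$ is analytic. Suppose $\Psi_{i-1}$ is fiberwise analytic, and work on $\{y_{i+1}=\dots=y_m=0\}$. Consider the differential equation
\[
dv_l/dy_i=-b_{il}(y,v)\quad(l\le k),\qquad dv_l/dy_i=0\quad(l>k)
\]
for $v\in\bC^m$, with $y_1,\dots,y_{i-1}$ as parameters. Let $V(y,v)$ be the value at $y_i=0$ of the solution through $(y,v)$. Then $V$ is smooth and holomorphic in $v$, $L_iV=0$, and $V=v$ when $y_i=0$. The functions $y_1,\dots,y_{i-1},V_1,\dots,V_m$ are annihilated by $L_i$ and restrict to coordinates on $\Sigma=\{y_i=0\}$. The function
\[
\Psi_i-\Psi_{i-1}(y_1,\dots,y_{i-1},V)
\]
is annihilated by $L_i$ and vanishes on $\Sigma$, so it vanishes near $0$. Hence $\Psi_i$ is fiberwise analytic. By induction so is $\Psi_m=\Psi$.
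\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
The geodesic case follows from Theorem \ref{abs}(a) and Proposition \ref{nec}. In the harmonic case choose a real linear form $\ell$ on $\bR^2$ with $\ell(c)\notin\bR$, and $r$ with $\ell(\oD)\subset[-r,r]$. Then $\iota(x)=x\circ\ell$ maps the geodesics $[-r,r]\to M$ near $M$ smoothly into $N$, and is the identity on $M$. By Theorem \ref{abs}(a), near $M$ the preimage $\iota_*^{-1}P$ is an involutive structure, transverse to $M$, with trace $Q$.

Form $Z$ with the parameter $\ell(c)$. Then $\iota_*Z(x)=\ell(t-c)\dot x(\ell(t))$. This is the image of the vector \eqref{gen} at $(a,b)=(0,1)$ under the map $(a,b)\mapsto x(\ell(a+bt))$, which is smooth near $(0,1)$. For $(a,b)\in\In H$ the image lies in $\oP$, so by continuity $\iota_*Z(x)\in\oP$. Now Proposition \ref{nec} applies to $\iota_*^{-1}P$.
\end{proof}

We spell out the case $Q=(0)$. For geodesics it is the characterization of adapted complex structures recalled in the Introduction, see \cite{L1,Sz3}, and we claim novelty only for harmonic maps.

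\begin{cor}\label{reg}
Let $c$ be allowed and not real. An adapted structure of co-rank $m$ exists on some invariant neighborhood if and only if $M$ has an analytic structure in which the symmetric part of the connection (geodesic case), or the metric (harmonic case), is analytic.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{B}(c). Conversely, by Theorem \ref{B}(b) the structure $(0)$ is geodesically analytic. Taking real and imaginary parts, we cover $M$ by charts whose coordinates are geodesically analytic. Near any $u$, the composition of such a chart with $\exp_u$ is analytic. So these charts form an analytic atlas.

In one of them $\exp_yv$ is fiberwise analytic. By the implicit function theorem, so is the midpoint $\mu(y,y')=\exp_y(\frac12\exp_y^{-1}y')$, with $y'$ as fiber variable. But $\mu(y,y')=\mu(y',y)$. So $\mu$ extends holomorphically in either variable, to a fixed complex neighborhood and with a fixed bound, while the other variable stays real. Such a function is analytic, by Bernstein's theorem \cite{Br}. From
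\[
\mu(y,y+v)=y+v/2+\Gamma_y(v,v)/8+O(|v|^3)
\]
we see that the symmetrized Christoffel symbols are analytic. A metric that is parallel for an analytic connection is analytic.
\end{proof}

\section{Examples of nonuniqueness}

\begin{example}\label{ex}
Let $c$ be real, $|c|>r$, and let $M$ be the flat open unit ball in $\bR^m$, $m\ge2$. Write geodesics as $x(t)=y+(t-c)v$. In the coordinates $(y,v)$ on $N^0$ we have $Z=\sum v_j\partial_{v_j}$. Some $x_0=(y_0,v_0)\in N^0$ has $|y_0|>1$; for instance $x_0(t)=tv_0$ with $1/|c|<|v_0|<1/r$. Choose a real $\chi\in C_0^\infty(\bR^m\setminus\overline M)$ with $\chi(y_0)\ne0$ and $|d\chi|<1$, and put
\[
\psi(y,v)=y+\chi(y)v/|v|.
\]
This is smooth on $N^0$, since $v=0$ implies $y\in M$. It is a submersion, since $\partial\psi/\partial y$ is invertible, and $Z\psi=0$. Hence $\Ker d\psi$ and $\Ker dy$ are adapted structures of rank $m$ and trace $(0)$. They differ at $x_0$, because $m\ge2$.
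\end{example}

Finally we consider several points in the harmonic case. Let the metric be analytic, $m\ge1$, and let $c=(c_1,\dots,c_l)$, where $c_j=(z_j,w_j)\in E^\bC$ and the $z_j$ are distinct. This includes the points near $l$ distinct real points that are used in \cite[Theorem 4.7, Example 4.8]{L2}. Let $S(c)$ be the preimage of $T^{10}$ under $g\mapsto gc=(gc_1,\dots,gc_l)$. With the maps of Proposition \ref{ext} put
\[
\psi=(\psi_{c_1},\dots,\psi_{c_l}),\qquad P(c)=\psi_*^{-1}T^{10}(M^\bC)^l.
\]
By that proposition and Lagrange interpolation, the $lm$ holomorphic coordinates of $\psi$ have independent differentials along $M$. So near $M$, $P(c)$ is an involutive structure of co-rank $lm$. It is adapted to $(G,S(c))$, since $\psi(x\circ g)$ is holomorphic in $gc$.

\begin{thm}\label{many}
Let $l\ge2$, $u\in M$ and $\nu\in\mathbb N$. On some invariant neighborhood of $M$ there is an involutive structure adapted to $(G,S(c))$, of co-rank $lm$, that has the same $\nu$--jet as $P(c)$ at all points of $M$, but agrees with $P(c)$ in no neighborhood of $u$.
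\end{thm}

\begin{proof}
The Hopf differential $\phi_x=\langle x_z,x_z\rangle$ of a harmonic map is holomorphic on $D$, and $\phi_{x\circ g}=(\phi_x\circ g)\,g'^2$. Define a smooth function on $N^0$ by
\[
\Lambda(x)=\int_{z_1}^{z_2}(z-z_1)(z-z_2)\phi_x(z)\,dz.
\]
A M\"obius transformation $g$ satisfies
\[
\frac{(z-z_1)(z-z_2)}{z_2-z_1}\,g'(z)=\frac{(gz-gz_1)(gz-gz_2)}{gz_2-gz_1}.
\]
Therefore
\[
\Lambda(x\circ g)=\frac{z_2-z_1}{gz_2-gz_1}\int_{gz_1}^{gz_2}(s-gz_1)(s-gz_2)\phi_x(s)\,ds
\]
is a holomorphic function of $gc$. Along $M$ both $\Lambda$ and $d\Lambda$ vanish. The Hessian of $\Lambda$ at $u$ is $2B$, where
\[
B(J,J')=\int_{z_1}^{z_2}(z-z_1)(z-z_2)\langle J_z,J'_z\rangle\,dz.
\]

Since $M$ embeds analytically in a Euclidean space \cite{Gr}, it carries an analytic vector field $Y$ with $Y(u)\ne0$. Let $\varphi_\lambda$ be the local flow, in complex time, of its holomorphic extension. With $q=\nu+1$ put
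\[
\psi^1(x)=\big(\varphi_{\Lambda(x)^q}\psi_{c_1}(x),\psi_{c_2}(x),\dots,\psi_{c_l}(x)\big)
\]
for $x$ near $M$. The maps $\psi^1$ and $\psi$ have the same $(2q-1)$--jets along $M$. So near $M$ the preimage $P_1$ of $T^{10}(M^\bC)^l$ under $\psi^1$ is an involutive structure of co-rank $lm$, with the same $\nu$--jets as $P(c)$. It is adapted because $\psi^1(x\circ g)$ is holomorphic in $gc$.

Suppose $P_1=P(c)$ near $u$. In coordinates where $Y$ is the first coordinate field, $\psi^1$ arises from $\psi$ by adding $\Lambda^q$ to one component. So $d(\Lambda^q)$ vanishes on $\overline{P(c)}$ near $u$.

Take a unit vector $\xi\in T_uM$, and let $J=(z+\bar z)\xi$ and $J'=\pi(z)\xi$, where $\pi$ is a polynomial that vanishes at $z_1,\dots,z_l$. Then $J'\in\overline{P(c)}_u$ by Proposition \ref{ext}, and
\[
B(J,J)=\frac{(z_1-z_2)^3}{6}\ne0,\qquad B(J,J')=-\int_{z_1}^{z_2}(2z-z_1-z_2)\pi(z)\,dz.
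\]
We can choose $\pi$ so that $B(J,J')\ne0$. Otherwise $(2z-z_1-z_2)\prod(z-z_j)$ would be orthogonal to all polynomials on the segment $[z_1,z_2]$, contrary to Weierstrass's theorem. Let $x_\tau$ be a curve through $u$ with velocity $J$, and let $\eta_\tau\in\overline{P(c)}_{x_\tau}$ be smooth in $\tau$ with $\eta_0=J'$. Then
\[
d(\Lambda^q)(\eta_\tau)=2q\,B(J,J)^{q-1}B(J,J')\,\tau^{2q-1}+O(\tau^{2q}).
\]
This is not $0$ for small $\tau\neq0$, a contradiction.
\end{proof}

\end{document}
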